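# The Cost of Dominant Strategies in Multi-Good Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of one good loses no revenue by making truthful bidding a dominant strategy. For a seller of several goods, losses are known in special examples. How common are they? We show that, with at least two goods and two independent additive bidders, dominant strategies strictly reduce optimal revenue for *every* profile of positive Lipschitz type densities on the unit cube. The loss is therefore generic. With $n$ symmetric bidders, it is of exact order $n^{-2}$, a non-vanishing share of all that optimal design adds to separate second-price auctions.

## 1. Introduction

Auction designers value rules under which bidders need not speculate about one another. If truthful bidding is a dominant strategy, a bidder can ignore what her rivals know and plan to do. A Bayesian incentive compatible auction offers less: truthful bidding is optimal only on average over truthful rivals. How much revenue does the stronger guarantee cost?

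With one good and independent values, it costs nothing. The optimal auction of Myerson (1981) has dominant strategies, and every Bayesian auction has a dominant-strategy counterpart with the same interim utilities (Manelli and Vincent (2010); Gershkov, Goeree, Kushnir, Moldovanu, and Shi (2013)). With several goods, Tang and Wang (2016) and Yao (2017) found distributions for which dominant strategies lose revenue. In their examples, types lie on a line or take finitely many values, which makes it possible to solve for an optimal auction. Optimal auctions for smooth distributions are unknown, even for two bidders with two uniformly distributed values each. The examples thus leave open whether a revenue loss is the rule or the exception.

We settle this question. Dominant strategies strictly reduce revenue whenever the bidders' types have positive Lipschitz densities on the unit cube. There may be any number $n\ge2$ of bidders and any number $m\ge2$ of goods. Bidders may be asymmetric, a bidder's values for different goods may be correlated, and the seller may randomize. It follows that the loss is positive on an open and dense set of densities. We also determine its order of magnitude in large symmetric markets, and we show that it persists for every mix of revenue and welfare that puts positive weight on revenue.

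Why does a second good matter? An optimal Bayesian auction gives each good to the bidder with the highest shadow value for it. The highest shadow values among a bidder's rivals act as the seller's unit costs of serving her. To match the optimal revenue, a dominant-strategy auction must behave like an optimal monopolist at every realized cost vector, and the resulting monopoly profit must be a sum of one term per good. Bundling makes monopoly profit non-additive. The difficulty is to show that the cost vectors at which additivity fails actually occur, without knowing the optimal auction.

For this we adapt an idea of Lahr, Niemeyer, and Pycia (2026), who study menu size with a single buyer. They insert a curved family of new items between two options of a menu and use the divergence theorem to show that the revenue loss is of second order. They note that, with strictly convex production costs, the insertion also yields first-order savings. In an auction, competition creates a convex shadow cost. By matching the curvature of the inserted family to this cost, we show that shadow values must spread over the whole unit cube.

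**Related Literature.** Tang and Wang (2016) treat two negatively correlated goods, and Yao (2017) treats two goods with i.i.d. binary values; see also Liu, Liu, and Wang (2026) on discrete i.i.d. values. Manelli and Vincent (2019) show that some Bayesian multi-good mechanisms have no dominant-strategy counterpart. Our result implies that, for all the densities above, no *optimal* one does. When all values are independent, the two revenues are within a constant factor (Yao (2015); Cai, Devanur, and Weinberg (2016)).

Particular smooth instances have been studied computationally (Kolesnikov, Sandomirskiy, Tsyvinski, and Zimin (2022); Dütting, Feng, Narasimhan, Parkes, and Ravindranath (2024); Jiang, Parkes, and Wang (2026)). Such bounds concern one instance at a time. We know of no earlier proof of a revenue gap for a general class of smooth distributions.

Several of our tools have precedents. Shadow (or virtual) values appear in Cai, Daskalakis, and Weinberg (2012), and Haghpanah and Hartline (2015) use them to pass from single-buyer problems to auctions. Kolesnikov et al. (2022) connect optimal auctions to the convex-cost screening model of Rochet and Choné (1998). Our Lemma 2 is related to the regularity estimates for that model of Carlier and Lachand-Robert (2001) and of Caffarelli and Lions (see McCann, Rankin, and Zhang (2023)); we need a constant that does not depend on the cost function. Lemma 3 is in the spirit of the Alexandrov–Bakelman–Pucci estimate. The bundle discount in Lemma 5 is due to McAfee, McMillan, and Whinston (1989) and was brought to auctions by Jehiel, Meyer-ter-Vehn, and Moldovanu (2007).

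Sections 2 and 3 give the model and the main result. Section 4 treats large markets and other objectives.

## 2. Model

A seller has one unit of each of $m\ge2$ goods and faces $n\ge2$ bidders. Bidder $i$ has a type $\theta_i\in\Theta=[0,1]^m$. Her utility from receiving the goods with probabilities $q$ and paying $t$ is $q\cdot\theta_i-t$. Types are independent across bidders and have densities $f_1,\dots,f_n$. We call a density **regular** if it is Lipschitz continuous and strictly positive on $\Theta$. No hazard-rate condition is imposed.

A **mechanism** consists of a Borel allocation rule $z:\Theta^n\to[0,1]^{n\times m}$ with $\sum_i z_{ik}\le1$ for each good $k$, and bounded Borel payment rules $t_i:\Theta^n\to\mathbb R$. Let $Z_i(\theta_i)$ and $T_i(\theta_i)$ be the expectations of $z_i$ and $t_i$ over $\theta_{-i}$. Interim utility is
$$u_i(\theta_i)=Z_i(\theta_i)\cdot\theta_i-T_i(\theta_i).$$
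We require individual rationality, $u_i\ge0$, throughout. A mechanism is **Bayesian incentive compatible** or **dominant-strategy incentive compatible** if, respectively,
$$u_i(\theta_i)\ge Z_i(\theta_i')\cdot\theta_i-T_i(\theta_i')\qquad\forall i,\theta_i,\theta_i',\tag{BIC}$$
$$z_i(\theta)\cdot\theta_i-t_i(\theta)\ge z_i(\theta_i',\theta_{-i})\cdot\theta_i-t_i(\theta_i',\theta_{-i})\qquad\forall i,\theta,\theta_i'.\tag{DSIC}$$
Let $\mathrm{REV}^B$ and $\mathrm{REV}^D$ be the suprema of expected revenue over the two classes. Since DSIC implies BIC, $\mathrm{REV}^D\le\mathrm{REV}^B$.

## 3. The Revenue Loss from Dominant Strategies

**Theorem 1.** *If all type densities are regular, then $\mathrm{REV}^D<\mathrm{REV}^B$.*

*Proof.* See Appendices A.1–A.5. ∎

The theorem compares suprema, so dominant-strategy auctions cannot even approach the optimal revenue. It covers i.i.d. uniform values for all $n,m\ge2$.

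Following Lahr, Niemeyer, and Pycia (2026), call a set **strongly generic** if it contains an open and dense set. We consider profiles of densities with the $L^1$-norm and profiles of continuous densities with the sup-norm.

**Corollary 1.** *In both spaces, the set of profiles with $\mathrm{REV}^D<\mathrm{REV}^B$ is strongly generic. This remains true within the subspaces in which bidders are symmetric, values are independent across goods, or both.*

*Proof.* See Appendix A.6. ∎

The proof of Theorem 1 gives explicit, though conservative, bounds.

**Example 1.** With two bidders, two goods, and i.i.d. uniform values, $\mathrm{REV}^B-\mathrm{REV}^D>10^{-5}$. Appendix B verifies this by hand.

### Proof Sketch

We first replace the supply constraints by a steep quadratic penalty. This attaches to each type a vector $c_i(\theta_i)$ of shadow values. Let $\tau^i_k=\max_{h\ne i}c_{hk}(\theta_h)$ be the opportunity cost of giving good $k$ to bidder $i$.

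Next, let $\Pi_i(\tau)$ be the profit of a monopolist who faces only bidder $i$ and has unit costs $\tau$. The shadow values give an upper bound $S_i\ge\Pi_i$ that is **separable**, that is, a sum of functions of one coordinate each. A DSIC auction offers bidder $i$ an ordinary menu for each report of her rivals. It therefore falls short of the penalized optimum by at least
$$\tfrac12\sum_i\mathbb E\big[S_i(\tau^i)-\Pi_i(\tau^i)\big].$$

The function $\Pi_i$ is not separable. Suppose two goods cost about $1-\delta$ each. Then a bundle discount adds profit of order $\delta^3$ to separate sales. If one of the two costs is much closer to $1$, no menu adds a comparable amount.

It remains to show that such cost vectors have positive probability. Bidder $i$'s interim menu, with price schedule $p$, is optimal against a convex shadow cost $\varphi$, and $c_i$ is the marginal shadow cost of the item she chooses. Suppose $p$ were much less curved than $\varphi$ between two allocations. The seller could then insert a curve of intermediate items that undercuts $p$, and the cost savings would exceed the revenue loss. Hence $p-\kappa\varphi$ is convex, with $\kappa>0$ depending only on $m$ and $f_i$. Types are gradients of $p$ and shadow values are gradients of $\varphi$. A set of shadow values of volume $v$ must therefore come from a set of types of volume at least $\kappa^m v$.

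**Remark 1 (Participation).** The loss is not caused by participation constraints. We ask only for interim individual rationality from DSIC mechanisms. Moreover, a BIC mechanism with $u_i(0)=0$ becomes ex post individually rational if $T_i$ is collected in proportion to the realized reported value $z_i\cdot\theta_i$.

**Remark 2 (Regularity).** Some assumption on the distributions is needed: if all types are known, both classes extract the full surplus. We do not characterize the irregular distributions for which the two revenues coincide.

## 4. Large Markets and Other Objectives

### 4.1. Many Bidders

Let $\mathrm{SPA}$ be the revenue from selling each good in a second-price auction without a reserve price. As the market grows, all three revenues approach $m$. The next result shows that, however large the market, dominant strategies forgo at least a fixed share of the gain from optimal design.

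**Theorem 2.** *Suppose all bidders have the same regular density $f$. There are constants $a,C>0$, depending only on $m$ and $f$, such that for all $n\ge2$,*
$$\frac a{n^2}\le\mathrm{REV}^B-\mathrm{REV}^D\le\mathrm{REV}^B-\mathrm{SPA}\le\frac C{n^2}.$$

*Proof.* See Appendix A.5. ∎

### 4.2. Weight on Welfare

Suppose the seller maximizes $\lambda\cdot\text{revenue}+(1-\lambda)\cdot\text{welfare}$, where welfare is $\mathbb E\sum_i z_i\cdot\theta_i$. Let $V^B$ and $V^D$ be the suprema over BIC and DSIC mechanisms. For $\lambda=0$, second-price auctions are optimal and $V^D=V^B$. This is the only such weight.

**Corollary 2.** *If all type densities are regular, then $V^D<V^B$ for every $\lambda\in(0,1]$.*

*Proof.* See Appendix A.5. ∎

## 5. Conclusion

In the additive model with regular densities, dominant strategies cost revenue as soon as there are two goods and two bidders. Competition spreads opportunity costs over a full-dimensional set, and on that set the gains from bundling conflict with allocating each good by its own shadow value. Our bounds establish the sign of the loss and its order in $n$. They do not determine its exact size or the optimal auction in either class.

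## Appendix A. Proofs

Fix $\lambda\in(0,1]$; revenue is the case $\lambda=1$. Densities are regular except in Appendix A.6. We write $|E|$ for Lebesgue measure and $x_+=\max\{x,0\}$.

Let $\mathcal U$ be the set of Lipschitz convex functions $v:\Theta\to[0,\infty)$ with $\nabla v\in[0,2]^m$ almost everywhere. Define the linear functional
$$R_i(v)=\mathbb E\big[\theta_i\cdot\nabla v(\theta_i)-\lambda v(\theta_i)\big].$$
BIC says that $Z_i(\theta_i)$ is a subgradient of $u_i$ at every $\theta_i$. Hence a BIC mechanism has $u_i\in\mathcal U$, $\nabla u_i=Z_i$ almost everywhere, and objective value $\sum_iR_i(u_i)$.

### A.1. Shadow Values

For $\varepsilon\in(0,1]$, consider
$$V_\varepsilon=\max_{u,z}\ \sum_i\Big(R_i(u_i)-\frac1{2\varepsilon}\,\mathbb E\|\nabla u_i-Z_i\|_2^2\Big),$$
where $u\in\mathcal U^n$ and the allocation rule $z$ are chosen independently. Given a maximizer, put
$$c_i=\frac{\nabla u_i-Z_i}{\varepsilon},\qquad\Lambda_i(v)=R_i(v)-\mathbb E[c_i\cdot\nabla v],\qquad K_i=\Lambda_i(u_i),$$
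and $\tau^i_k=\max_{h\ne i}c_{hk}(\theta_h)$.

**Lemma 1.** *A maximizer exists, and it can be chosen symmetric if the bidders are symmetric. Moreover, $\limsup_{\varepsilon\to0}V_\varepsilon\le V^B$, and:*

1. *$\Lambda_i(v)\le K_i$ for all $v\in\mathcal U$.*
2. *Almost everywhere, $c_{ik}=\gamma_{ik}(\partial_ku_i)\ge0$, where $\gamma_{ik}:\mathbb R\to\mathbb R$ is continuous, non-decreasing, and onto, with $\gamma_{ik}^{-1}((0,1))\subset[0,2]$.*
3. *$V_\varepsilon\ge\sum_iK_i+\sum_k\mathbb E\max_ic_{ik}$.*

*Proof.* **Step 1: existence.** Subtracting constants, we may restrict attention to $u_i(0)=0$. These functions form a compact set under uniform convergence, and uniform convergence of convex functions implies almost-everywhere convergence of gradients. The allocation rules form a weakly compact subset of $L^2$, and the penalty is weakly lower semicontinuous. Thus a maximizer exists. The objective is concave, so with symmetric bidders we may average over permutations.

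**Step 2: convergence.** Since $V_\varepsilon\ge0$ and $R_i\le2m$, we have $\mathbb E\|\nabla u_i-Z_i\|_2^2=O(\varepsilon)$. A subsequential limit of maximizers therefore satisfies $\nabla u_i=Z_i$ almost everywhere and $\sum_iR_i(u_i)\ge\limsup V_\varepsilon$.

It remains to repair the limit on null sets. Call $\theta_i$ exceptional if $Z_i(\theta_i)$ is not a subgradient of $u_i$ at $\theta_i$. If exactly one bidder reports an exceptional type, give her the subgradient of least norm in $[0,1]^m$ and give the others nothing. If several do, allocate nothing. The interim allocations of non-exceptional types are unchanged, and every interim allocation is now a subgradient. Charging $Z_i\cdot\theta_i-u_i$ gives a BIC mechanism with value $\sum_iR_i(u_i)$.

**Step 3: first-order conditions.** The first-order condition in $u_i$ is claim 1. The condition in $z$ says that $z$ maximizes $\sum_ic_i\cdot z_i$ at almost every profile. Where $c_{ik}<0$, this forces $Z_{ik}=0$ and hence $\varepsilon c_{ik}=\partial_ku_i\ge0$. So $c_{ik}\ge0$ almost everywhere.

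Bidder $i$ receives good $k$ if $c_{ik}>\tau^i_k$ and does not if $c_{ik}<\tau^i_k$. If $G$ is the distribution function of $\tau^i_k$, it follows that
$$\varepsilon c_{ik}+G(c_{ik}-)\le\partial_ku_i\le\varepsilon c_{ik}+G(c_{ik}).$$
Claim 2 holds with $\gamma_{ik}$ the generalized inverse of the strictly increasing function $x\mapsto\varepsilon x+G(x)$. Finally, substituting $\nabla u_i=Z_i+\varepsilon c_i$ gives
$$V_\varepsilon=\sum_i\Big(K_i+\mathbb E[c_i\cdot z_i]+\frac\varepsilon2\,\mathbb E\|c_i\|_2^2\Big),$$
which implies claim 3. ∎

### A.2. Dispersion

Fix a bidder and drop her index. Write $\gamma(q)=(\gamma_k(q_k))_{k\le m}$, and define the shadow cost and the price schedule by
$$\varphi(q)=\sum_k\int_0^{q_k}\gamma_k(x)\,dx,\qquad p(q)=\max_{\theta\in\Theta}\big(q\cdot\theta-u(\theta)\big).$$
Both are convex on $\mathbb R^m$, and $\nabla\varphi=\gamma$. The set $O=\gamma^{-1}((0,1)^m)$ is an open box contained in $[0,2]^m$. Let $L=\operatorname{ess\,sup}\|\nabla f\|_1/f$.

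**Lemma 2.** *For $0<\kappa\le1/(m+1+L)$, the function $p-\kappa\varphi$ is convex on $O$.*

*Proof.* By taking limits, it suffices to treat $\kappa<1/(m+1+L)$.

**Step 1: inserting new items.** Take distinct $q^0,q^1\in O$. Put $d=q^1-q^0$ and $q^t=q^0+td$ for $t\in[0,1]$. Let
$$\pi(t)=\kappa\varphi(q^t)+a_0+a_1t,$$
with $a_0,a_1$ chosen so that $\pi(t)=p(q^t)$ at $t=0$ and $t=1$. We must show that $p(q^t)\le\pi(t)$ for all $t$.

Suppose not, and add the items $(q^t;\pi(t))$ to the menu. The utility from the new items and the resulting gain are
$$v(\theta)=\max_{t\in[0,1]}\big(q^t\cdot\theta-\pi(t)\big),\qquad w=(v-u)_+.$$
By the definition of $p$, the continuous function $w$ is positive somewhere, so $\int wf>0$. Since $u+w=\max\{u,v\}\in\mathcal U$, Lemma 1 gives $\Lambda(w)\le0$.

**Step 2: marginal costs of the new items.** The function $\pi$ is convex and continuously differentiable. For $t<t'$, the numbers $d_k(\gamma_k(q_k^{t'})-\gamma_k(q_k^t))$ are non-negative and sum to $(\pi'(t')-\pi'(t))/\kappa$. Coordinates with $d_k=0$ do not vary with $t$. Hence $\gamma(q^t)=\beta(\pi'(t))$ for a Lipschitz map
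$$\beta:[\pi'(0),\pi'(1)]\to[0,1]^m\quad\text{with}\quad d\cdot\beta(x)=(x-a_1)/\kappa.$$
Extend $\beta$ continuously by constants, and put $b(\theta)=\beta(d\cdot\theta)$.

If $\pi'(0)\le d\cdot\theta\le\pi'(1)$, a maximizer $t$ in the definition of $v(\theta)$ satisfies $\pi'(t)=d\cdot\theta$. Outside this slab, the maximizer is an endpoint, so $v\le u$ there. It follows that $b=\gamma(\nabla v)$ almost everywhere, and that $\operatorname{div}b=1/\kappa$ almost everywhere on $\{w>0\}$.

**Step 3: evaluating the insertion.** Write
$$\Lambda(w)=\int_\Theta(b-c)\cdot\nabla w\,f+\int_\Theta\big((\theta-b)\cdot\nabla w-\lambda w\big)f.$$
Almost everywhere on $\{w=0\}$ we have $\nabla w=0$. Almost everywhere on $\{w>0\}$,
$$(b-c)\cdot\nabla w=\big(\gamma(\nabla v)-\gamma(\nabla u)\big)\cdot(\nabla v-\nabla u)\ge0.$$
So the first integral is non-negative. By the divergence theorem for Lipschitz fields, the second equals
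$$\int_{\partial\Theta}wf\,(\theta-b)\cdot\nu+\int_\Theta w\Big[(\operatorname{div}b-m-\lambda)f-(\theta-b)\cdot\nabla f\Big],$$
where $\nu$ is the outward normal. Since $b$ takes values in $\Theta$, the boundary term is non-negative and $|(\theta-b)\cdot\nabla f|\le Lf$. Therefore
$$\Lambda(w)\ge\Big(\frac1\kappa-m-1-L\Big)\int wf>0,$$
a contradiction. ∎

**Lemma 3.** *Let $\alpha=(m+1+L)^{-m}\min f$. For every $\varepsilon\in(0,1]$ and every Borel set $A\subset(0,1)^m$,*
$$\mathbb P(c\in A)\ge\alpha|A|.$$

*Proof.* We use the superadditivity of the Monge–Ampère measure (Figalli (2017, Chapter 2)): if $g,h$ are convex on an open convex set and $E$ is a Borel subset, their subdifferential images satisfy
$$|\partial(g+h)(E)|\ge|\partial g(E)|+|\partial h(E)|.$$
Take $\kappa=1/(m+1+L)$ and $E=\gamma^{-1}(A)\subset O$. Since $\gamma$ is onto, Lemma 2 gives
$$|\partial p(E)|\ge|\partial(\kappa\varphi)(E)|=\kappa^m|A|.$$
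A point of $\partial p(q)$ belongs to $\Theta$ and maximizes $q\cdot\theta-u(\theta)$. If it is an interior point at which $u$ is differentiable, then $\nabla u=q$ there. So $c=\gamma(\nabla u)\in A$ almost everywhere on $\partial p(E)$. ∎

### A.3. Dominant Strategies

For $\tau\in\mathbb R^m_+$, define
$$\Pi_i(\tau)=\sup\big\{R_i(v)-\tau\cdot\mathbb E\nabla v:\ v\in\mathcal U,\ \nabla v\in[0,1]^m\text{ a.e.}\big\},$$
$$S_i(\tau)=K_i+\sum_k\mathbb E(c_{ik}-\tau_k)_+,\qquad D_i=S_i-\Pi_i.$$
The function $S_i$ is separable, and $\Pi_i$ does not depend on $\varepsilon$. Lemma 1 and the identity
$$R_i(v)-\tau\cdot\mathbb E\nabla v=\Lambda_i(v)+\mathbb E[(c_i-\tau)\cdot\nabla v]\tag{1}$$
show that $D_i\ge0$.

**Lemma 4.** $V_\varepsilon-V^D\ge\frac12\sum_i\mathbb E\,D_i(\tau^i)$.

*Proof.* Take a DSIC mechanism $(z',t')$ with ex post utilities $U_i$. Adding $U_i(0,\theta_{-i})$ to $t_i'$ preserves DSIC. It also weakly raises the objective, because this term has non-negative expectation. We may thus assume $U_i(0,\theta_{-i})=0$. Then $U_i(\cdot,\theta_{-i})\in\mathcal U$, with gradient $z_i'$ almost everywhere.

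Let $u_i'$ be the interim utilities and $V'$ the objective value. Put
$$x_i=K_i-\Lambda_i(u_i')\ge0,\qquad y_k=\max_ic_{ik}-\sum_ic_{ik}z'_{ik}\ge0.$$
Since $V'=\sum_i(\Lambda_i(u_i')+\mathbb E[c_i\cdot z_i'])$, Lemma 1 gives
$$V_\varepsilon-V'\ge\sum_ix_i+\sum_k\mathbb Ey_k.\tag{2}$$
Apply (1) with $v=U_i(\cdot,\theta_{-i})$ and $\tau=\tau^i$, and average over $\theta_{-i}$. Independence yields
$$\mathbb ED_i(\tau^i)\le x_i+\sum_k\mathbb Ey_{ik},\qquad y_{ik}=(c_{ik}-\tau^i_k)_+-(c_{ik}-\tau^i_k)z'_{ik}.$$

Fix a profile and a good $k$, and let $j$ maximize $c_{jk}$. Because shadow values are non-negative and $\sum_iz'_{ik}\le1$,
$$\sum_{i\ne j}y_{ik}=\sum_{i\ne j}(c_{jk}-c_{ik})z'_{ik}\le y_k,\qquad y_{jk}=(c_{jk}-\tau^j_k)(1-z'_{jk})\le y_k.$$
Thus $\sum_iy_{ik}\le2y_k$, and (2) gives $\sum_i\mathbb ED_i(\tau^i)\le2(V_\varepsilon-V')$. Take the supremum over DSIC mechanisms. ∎

### A.4. Bundling

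Again fix a bidder and drop her index. Constants in this subsection depend only on $m$, $\lambda$, and $f$. Put $s_k=1-\theta_k$ and
$$r_k(\theta)=\frac1{f(\theta)}\int_{\theta_k}^1f(x,\theta_{-k})\,dx=s_k+O(s_k^2).$$

We use the following bound, a continuous version of one in Cai, Devanur, and Weinberg (2016). Let $F_1,\dots,F_m$ partition $\Theta$ up to null sets, with each $F_k$ closed under increases of $\theta_k$. For $v\in\mathcal U$, integration by parts in $\theta_k$ and $v\ge0$ give $\mathbb E[v\mathbf 1_{F_k}]\ge\mathbb E[r_k\,\partial_kv\,\mathbf 1_{F_k}]$. Hence
$$R(v)\le\sum_k\mathbb E[\psi_k\,\partial_kv],\qquad\psi_k=\theta_k-\lambda r_k\mathbf 1_{F_k}.\tag{3}$$

**Lemma 5.** *There are $a>0$ and $\bar\delta\in(0,\frac12)$ such that, for every continuous separable $S\ge\Pi$ and every $\delta\in(0,\bar\delta]$,*
$$\int_{(1-\delta,1)^m}(S-\Pi)\,d\tau\ge a\,\delta^{m+3}.$$

*Proof.* We use the coordinates $\delta_k=1-\tau_k\in(0,1)$. The monopolist's objective is
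$$\Phi(v)=\mathbb E\Big[\sum_k(\delta_k-s_k)\,\partial_kv-\lambda v\Big].$$

**Step 1: separate sales.** Let $h_k=\delta_k/(1+\lambda)$. Selling good $k$ at price $1-h_k$ gives utility $v_k=(h_k-s_k)_+$ and value
$$A_k(\delta_k):=\Phi(v_k)=\mathbb E\big[\xi_k\mathbf 1\{s_k<h_k\}\big],$$
where
$$\xi_k=\delta_k-s_k-\lambda r_k=(1+\lambda)(h_k-s_k)+O(s_k^2).$$
Define the gain from bundling by $B=\Pi-\sum_kA_k$. Offering $\sum_kv_k$ shows that $B\ge0$.

**Step 2: an upper bound.** Apply (3) with $F_k=\{s_k/\delta_k\le s_l/\delta_l\text{ for all }l\}$. This gives $\Pi\le\sum_k\mathbb E(\psi_k-\tau_k)_+$.

On $F_k$, we have $\psi_k-\tau_k=\xi_k$. Off $F_k$, this difference is at most $\delta_k$, and it is positive only if $s_k<\delta_k$ and $s_l<\delta_l$ for some $l\ne k$. Moreover, $\xi_k$ and $h_k-s_k$ can differ in sign only if $s_k\le\delta_k$ and $|s_k-h_k|=O(\delta_k^2)$. There, $|\xi_k|=O(\delta_k^2)$, so $\mathbb E(\xi_k)_+=A_k+O(\delta_k^4)$. Hence
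$$B\le C\Big(\sum_{k\ne l}\delta_k^2\delta_l+\sum_k\delta_k^4\Big).\tag{4}$$

**Step 3: a lower bound.** Suppose $\delta_1,\delta_2\in(\delta/2,\delta)$. Add to separate sales a discount $d\le\delta$ for buying goods 1 and 2 together. Utility rises by
$$w=\big(d-(s_1-h_1)_+-(s_2-h_2)_+\big)_+.$$
The derivative $\partial_1w$ is the indicator of a region of $(s_1,s_2)$-area $h_2d+d^2/2$, on which $\delta_1-s_1=\lambda h_1+O(d)$. The symmetric statement holds for $\partial_2w$. Also, $\iint w\,ds_1ds_2=h_1h_2d+O(\delta d^2)$.

On the support of $w$, the marginal density of $(\theta_1,\theta_2)$ is $g+O(\delta)$, where $g>0$ is its value at $(1,1)$. Therefore
$$\Phi(w)=g\lambda h_1h_2d+O(\delta d^2+\delta^3d).$$
Take $d$ to be a sufficiently small fixed multiple of $\delta$. Since $h_1,h_2\ge\delta/4$, there is $a'>0$ such that, for all small $\delta$ and all $\delta_3,\dots,\delta_m$,
$$B\ge a'\delta^3.\tag{5}$$

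**Step 4: comparing four cost vectors.** Let $I=(\delta/2,\delta)$ and $J=(0,\eta\delta)$ with $\eta\le\frac12$. Take $x_1,x_2\in I$ and $y_1,y_2\in J$, and fix the remaining coordinates in $J$. Put $D=S-\Pi$. Since $D+B$ is separable and $D,B\ge0$,
$$D(x_1,y_2)+D(y_1,x_2)\ge B(x_1,x_2)-B(x_1,y_2)-B(y_1,x_2).$$
By (4) and (5), the right-hand side is at least $(a'-C'\eta-C'\delta)\delta^3$. Fix $\eta$ and $\bar\delta$ so that this is at least $a'\delta^3/2$.

Now average over all the chosen coordinates. The means of $D$ over the disjoint boxes $I\times J^{m-1}$ and $J\times I\times J^{m-2}$ sum to at least $a'\delta^3/2$. Each box has volume $\eta^{m-1}\delta^m/2$, which proves the lemma. ∎

### A.5. The Revenue Gap

*Proof of Theorem 1 and Corollary 2.* Take $a$ and $\bar\delta$ from Lemma 5 for bidder 1. If $c_2\in(1-\bar\delta,1)^m$ and $c_i\in(0,\frac12)^m$ for all $i\ge3$, then $\tau^1=c_2$. By independence and Lemmas 3 and 5,
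$$\mathbb ED_1(\tau^1)\ge\alpha_2\Big(\prod_{i\ge3}2^{-m}\alpha_i\Big)\,a\,\bar\delta^{m+3}.$$
This bound is positive and does not depend on $\varepsilon$. Apply Lemma 4 and let $\varepsilon\to0$, using Lemma 1. ∎

*Proof of Theorem 2.* Here $\lambda=1$, and constants depend only on $m$ and $f$. The middle inequality holds because second-price auctions are DSIC. Let $\mathrm{SPA}_k$ be the revenue from the auction for good $k$.

**Step 1: the upper bound.** Use (3) with $F_k=\{s_k\le s_l\text{ for all }l\}$. Then
$$\mathrm{REV}^B\le\sum_k\mathbb E\max_i\psi_k(\theta_i)_+.$$
We have $\psi_k\le1-s_k$ everywhere and $\psi_k\le1-2s_k+O(s_k^2)$ on $F_k$.

Let $s_{ik}=1-\theta_{ik}$ and $\sigma=\min_is_{ik}$. A bidder with $s_{ik}>2\sigma$ has $\psi_k\le1-2\sigma$. Hence, for some $C\ge1$,
$$\max_i\psi_k(\theta_i)_+\le1-2\sigma+C\sigma^2+\sum_is_{ik}\mathbf 1\{s_{ik}\le2\sigma,\ \theta_i\notin F_k\}.$$
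Given $s_{ik}=s$, the event $\theta_i\notin F_k$ has probability $O(s)$. The expectation of the last sum is thus at most
$$C'n\int_0^1s^2\big(1-\tfrac s2\min f\big)^{n-1}ds=O(n^{-2}).$$

The quantile function of $s_k$ is $x\mapsto x/g_k+O(x^2)$, where $g_k>0$ is the marginal density of $\theta_k$ at $1$. The two smallest of $n$ uniform variables have means $1/(n+1)$ and $2/(n+1)$ and second moments $O(n^{-2})$. So $\mathbb E\sigma^2=O(n^{-2})$ and $\mathrm{SPA}_k=1-2\mathbb E\sigma+O(n^{-2})$. This proves $\mathrm{REV}^B\le\mathrm{SPA}+O(n^{-2})$.

**Step 2: high shadow values are rare.** By Theorem 1, it suffices to prove the lower bound for large $n$. Take a symmetric maximizer in Lemma 1, with $\varepsilon$ small enough that $V_\varepsilon\le\mathrm{REV}^B+n^{-2}$.

Apply (2) to the mechanism that withholds good $k$ and sells the others in second-price auctions. There $y_k=\max_ic_{ik}$, so Step 1 gives
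$$\mathbb E\max_ic_{ik}\le V_\varepsilon-\sum_{l\ne k}\mathrm{SPA}_l\le\mathrm{SPA}_k+O(n^{-2})\le1-\frac{2\rho}n$$
for a constant $\rho>0$, all $k$, and all large $n$.

Put $\delta=\rho/n$ and $Y=(1-\max_ic_{ik})_+$. By Lemma 3, $\mathbb P(Y\ge x)\le e^{-\alpha nx}$ for $x>0$, so $\mathbb EY^2\le2/(\alpha n)^2$. Since $\mathbb E[Y\mathbf 1\{Y\ge\delta\}]\ge\delta$, the Cauchy–Schwarz inequality yields
$$\mathbb P(c_{1k}\le1-\delta)^n=\mathbb P(Y\ge\delta)\ge(\alpha\rho)^2/2.$$
Therefore $\mathbb P(c_{1k}>1-\delta)=O(1/n)$. By a union bound over goods, there is a constant $\rho'>0$ such that, for large $n$,
$$\mathbb P\big(c_1\in[0,1-\delta]^m\big)^n\ge\rho'.$$

**Step 3: the distribution of opportunity costs.** Fix bidder $i$ and an ordered list $j_1,\dots,j_m$ of distinct rivals. Consider the following event. For each $k$, rival $j_k$ has shadow value in $(1-\delta,1)$ for good $k$ and in $(0,\frac12)$ for every other good. All remaining rivals have shadow values in $[0,1-\delta]^m$.

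On this event, $\tau^i_k=c_{j_kk}$ for all $k$. The events for different lists are disjoint, and there are at least $(n-m)^m$ lists. By Lemma 3 and independence, the law of $\tau^i$ on $(1-\delta,1)^m$ dominates Lebesgue measure multiplied by
$$(n-m)^m\,(2^{1-m}\alpha)^m\rho'.$$

**Step 4: summing over bidders.** By Lemma 5, $\mathbb ED_i(\tau^i)$ is at least a constant multiple of $n^m\delta^{m+3}$, and hence of $n^{-3}$. Lemma 4 bounds $V_\varepsilon-\mathrm{REV}^D$ below by a constant multiple of $n^{-2}$. Let $\varepsilon\to0$. ∎

### A.6. Genericity

*Proof of Corollary 1.* Regular profiles are dense in each of the spaces and subspaces considered. By Theorem 1, it suffices to show that both revenues are $L^1$-continuous. Take profiles $f,f'$ with $\eta=\sum_i\|f_i-f_i'\|_1<1/n$.

A DSIC mechanism, normalized as in Lemma 4, is DSIC and individually rational under every profile. Its total payment lies in $[0,m]$. So $\mathrm{REV}^D$ changes by at most $m\eta$.

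Now take a BIC mechanism for $f$, normalized so that $u_i(0)=0$ and hence $0\le T_i\le m$. Put
$$\tilde z_i(\theta)=z_i(\theta)\prod_{h\ne i}\min\Big\{1,\frac{f_h(\theta_h)}{f_h'(\theta_h)}\Big\},$$
reading the minimum as $1$ where $f_h'=0$. Its interim allocation $\tilde Z_i$ under $f'$ satisfies $0\le Z_{ik}-\tilde Z_{ik}\le\eta$. The rule
$$z_i'=(1-n\eta)\big(\tilde z_i+Z_i-\tilde Z_i\big)$$
is therefore feasible, and its interim allocation under $f'$ is $(1-n\eta)Z_i$. With payments $(1-n\eta)T_i$, it is BIC and individually rational under $f'$. Thus
$$\mathrm{REV}^B(f')\ge(1-n\eta)\big(\mathrm{REV}^B(f)-m\eta\big).$$
Exchanging $f$ and $f'$ gives continuity. ∎

## Appendix B. Example

*Calculations for Example 1.* Here $L=0$, so $\alpha=\frac19$. In the notation of Lemma 5, $h_k=\delta_k/2$ and $A_k=\delta_k^2/4$.

Applying (3) with $F_1=\Theta$ and $F_2=\emptyset$ gives $\Pi\le\delta_1^2/4+\delta_2^2/2$. By symmetry, $B\le\min\{\delta_1,\delta_2\}^2/4$. The bundle discount yields exactly
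$$\Phi(w)=h_1h_2d-\tfrac12(h_1+h_2)d^2-\tfrac12d^3.$$
With $d=\frac18$, this is at least $\frac{33}{2048}$ whenever $\delta_1,\delta_2>\frac78$.

Take $I=(\frac78,1)$ and $J=(0,\frac18)$ in Step 4 of Lemma 5. For each bidder,
$$\int_{(0,1)^2}D_i\ge\frac1{64}\Big(\frac{33}{2048}-\frac2{256}\Big)=\frac{17}{2^{17}}.$$
Lemmas 1, 3, and 4 now give $\mathrm{REV}^B-\mathrm{REV}^D\ge17/(9\cdot2^{17})>10^{-5}$. ∎
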